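\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper, total={6.5in, 9.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ja}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\let\Re\relax\DeclareMathOperator{\Re}{Re}
\let\Im\relax\DeclareMathOperator{\Im}{Im}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}

\title{Optimal Decay outside the Light Cone\\ for the Boson Star Equation}
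\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much mass a boson star of finite energy can send beyond its light cone. Consider the boson star equation in $\R^3$ with attractive Newtonian interaction, an initial state supported in a set $X$, and a set $Y$ at distance $t+\delta$ from $X$. We prove that $\|\one_Y\psi_t\|_{L^2}$ is at most $C\ja t^{-5/4}e^{-\delta}$ if $\delta\ge1$, and at most $C(\ja\delta/\ja t)^{1/4}$ if $\delta\le1$. Both powers of $t$ are optimal. The sets are arbitrary Borel sets, and $C$ depends only on a bound for the $H^{1/2}$ norm of the solution, so the result applies globally in time to every subcritical mass. The bound previously known was $e^{-\delta}$, for convex sets.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the boson star equation
\begin{equation}\label{eq:BS}
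i\partial_t\psi=\big(\ja\nabla+w*|\psi|^2\big)\psi,\qquad \psi|_{t=0}=\psi_0,\qquad x\in\R^d,
\end{equation}
where $d\ge3$, $\ja\nabla=\sqrt{1-\Delta}$ and $w$ is real. The particle mass, the speed of light and $\hbar$ are set to $1$, and $\psi_t$ denotes the solution at time $t$. The mass $\|\psi_t\|_{L^2}^2$ is conserved, and for even $w$ so is the energy
\[
\frac12\|\psi_t\|_{H^{1/2}}^2+\frac14\int(w*|\psi_t|^2)|\psi_t|^2 .
\]

The physical case is $d=3$ and $w(x)=-\lambda/|x|$ with $\lambda>0$. It arises as the mean-field limit of a system of gravitating bosons \cite{LY,ES}. Lenzmann \cite{Len} proved that it is locally well posed in $H^{1/2}$, and that solutions are global and bounded in $H^{1/2}$ when the mass is below a critical value. Above this value blow-up can occur \cite{FL}. Below it there are travelling solitary waves \cite{FJL}, so solutions need not disperse. Small, regular and localized solutions are described in \cite{Pus}.

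Since $\ja\nabla$ is non-local, solutions leak out of the light cone at once. Suppose that $\psi_0$ vanishes outside $X$, and set
\[
\delta:=\dist(X,Y)-t .
\]
Breteaux, Faupin and Grasselli \cite[Theorem 2.4]{BFG} proved, for a large class of potentials $w$, the maximal velocity estimate
\begin{equation}\label{eq:BFG}
\|\one_Y\psi_t\|_{L^2}\le e^{-\delta}\|\psi_0\|_{L^2}\qquad\text{for convex $X$ and $Y$.}
\end{equation}
For general sets and $\psi_0\in H^1$ they obtained the same bound with an extra factor $C\ja{\dist(X,Y)}^d$ \cite[Proposition 2.6]{BFG}. Their proof builds on the exponential weights of Sigal and Wu \cite{SW} and on the linear theory of \cite{BFGlin}. A many-body version of \eqref{eq:BFG}, again for convex sets, was recently proved in \cite{BDFGL}. For the non-relativistic Hartree equation we refer to \cite{AFPS}.

The speed $1$ in \eqref{eq:BFG} cannot be lowered. However, \eqref{eq:BFG} holds equally for the linear equation with an external time-dependent potential, and it makes no use of the energy or of the form of the interaction. It gives no decay in time at a fixed distance from the cone, and no information inside the cone. We show that for the physical equation the true order of magnitude is
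\begin{equation}\label{eq:informal}
\sup\|\one_Y\psi_t\|_{L^2}\asymp
\begin{cases}
t^{-5/4}&\text{for fixed }\delta>0,\text{ as }t\to\infty,\\
(|\delta|/t)^{1/4}&\text{for }-t\le\delta\le-1.
\end{cases}
\end{equation}
The supremum is over all Borel sets at distance $t+\delta$ and all solutions in a given ball of $H^{1/2}$. The upper bound in the first line retains the factor $e^{-\delta}$ and also holds pointwise. It requires no smallness, no symmetry and no regularity beyond finite energy. The power $5/4$ is a non-linear effect: for $w=0$ the same quantity decays faster than any power of $t$.

Section \ref{sec:results} states the results. Section \ref{sec:prelim} constructs the weight used throughout, and Section \ref{sec:general} contains the estimates valid for all $w$. The upper bounds in \eqref{eq:informal} are proved in Section \ref{sec:attr} and the lower bounds in Section \ref{sec:opt}.

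\section{Main results}\label{sec:results}

\subsection{Maximal velocity estimates for attractive interactions}

We assume the following on the interaction.
\begin{itemize}
\item[(W)] $d=3$, and $w$ is radial, non-decreasing in $|x|$ and smooth away from $0$, with $|\partial^\alpha w(x)|\le C_\alpha|x|^{-1-|\alpha|}$ for all $\alpha$.
\end{itemize}
This covers the Newton and Yukawa potentials
\begin{equation}\label{eq:yukawa}
w(x)=-\lambda\,\frac{e^{-\nu|x|}}{|x|},\qquad\lambda>0,\quad\nu\ge0 .
\end{equation}
We consider solutions $\psi\in C([0,t],H^{1/2})$ of \eqref{eq:BS} such that
\begin{equation}\label{eq:class}
\psi_0=\one_X\psi_0,\qquad\sup_{0\le\tau\le t}\|\psi_\tau\|_{H^{1/2}}\le R .
\end{equation}

\begin{theo}[Maximal velocity estimate]\label{th:main}
Assume \textup{(W)} and let $R,\delta_0>0$. There is $C>0$ such that, for all $t>0$, all Borel sets $X,Y\subset\R^3$ and all solutions satisfying \eqref{eq:class},
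\begin{equation}\label{eq:main}
\|\one_Y\psi_t\|_{L^2}\le C
\begin{cases}
\ja t^{-5/4}\,e^{-\delta}&\text{if }\delta\ge\delta_0,\\
\big(\ja\delta/\ja t\big)^{1/4}&\text{if }\delta\le\delta_0,
\end{cases}
\qquad\delta=\dist(X,Y)-t .
\end{equation}
Moreover $\psi_t$ is smooth outside the light cone, and for each $\alpha$
\begin{equation}\label{eq:pointwise}
|\partial^\alpha\psi_t(x)|\le C_\alpha\ja t^{-5/4}e^{t-\dist(x,X)}\qquad\text{if }\dist(x,X)\ge t+\delta_0 .
\end{equation}
The constants depend only on $w$, $R$, $\delta_0$ and $\alpha$.
\end{theo}

\begin{rem}
For the potentials \eqref{eq:yukawa} and any $\psi_0\in H^{1/2}$ of subcritical mass, the conservation laws give \eqref{eq:class} for all $t$, with $R$ determined by $\psi_0$ \cite{Len}. Then \eqref{eq:main} and \eqref{eq:pointwise} hold for all times, with constants depending only on the initial state. The same is true for any $w$ satisfying \textup{(W)} under the mass condition of \cite[Theorem 2.7]{BFG}.
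\end{rem}

\begin{theo}[Optimality]\label{th:opt}
Let $w$ be given by \eqref{eq:yukawa} and let $R>0$.
\begin{enumerate}
\item For each $\delta>0$ there is $c>0$ such that, for every large $t$, one can find a closed set $X$ and a ball $Y$ at distance $t+\delta$, and a solution satisfying \eqref{eq:class}, with $\|\one_Y\psi_t\|_{L^2}\ge c\,t^{-5/4}$.
\item There is $c>0$ such that, whenever $-t\le\delta\le-1$, one can find half-spaces $X,Y$ at distance $t+\delta$, and a solution satisfying \eqref{eq:class}, with $\|\one_Y\psi_t\|_{L^2}\ge c\,(|\delta|/t)^{1/4}$.
\end{enumerate}
\end{theo}

The exponents have the following origin. A wave of frequency $N$ falls behind the cone at the rate $N^{-2}$. To stay within distance $1$ of the cone up to time $t$ it needs $N\gtrsim\sqrt t$, and finite energy then limits its $L^2$ norm to $N^{-1/2}\lesssim t^{-1/4}$. Only low frequencies tunnel a fixed distance beyond the cone, and near the cone they are created by the cubic term. During a unit time the wave can stay concentrated in a volume $N^{-2}$. Since $\hat w(N)\sim N^{-2}$, the low frequency source has size $N^{-2}\cdot N^{-3/2}\cdot N=t^{-5/4}$.

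\subsection{General interaction potentials}

The first step of the proof does not use (W). It applies in particular to all the solutions constructed in \cite[Theorems 2.2 and 2.3]{BFG}. We write $\delta_-=\max(-\delta,0)$.

\begin{theo}[General potentials]\label{th:general}
Let $\psi\in C([0,t],L^2(\R^d))$ solve \eqref{eq:BS} with $(w*|\psi|^2)\psi\in L^1([0,t],L^2)$ and $\psi_0=\one_X\psi_0$. For all Borel sets $Y$ and all $s>0$,
\begin{align}
\|\one_Y\psi_t\|_{L^2}&\le C_d\,e^{-\delta}\|\psi_0\|_{L^2},\label{eq:gen1}\\
\|\one_Y\psi_t\|_{L^2}&\le C_{d,s}\Big(\frac{\delta_-+\log(2+t)}{\ja t}\Big)^{s/2}\sup_{0\le\tau\le t}\|\psi_\tau\|_{H^s}.\label{eq:gen2}
\end{align}
\end{theo}

\begin{rem}
Our constants are not explicit, whereas the constant in \eqref{eq:BFG} is $1$. The attractive sign is used once, in Proposition \ref{prop:flux}, and Theorem \ref{th:main} does not cover repulsive potentials. The set $X$ in Theorem \ref{th:opt}(1) is not convex; we do not know the best power of $t$ when both sets are convex.
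\end{rem}

As in \cite{SW,BFG}, we estimate $e^f\psi$ for a suitable weight $f$. Instead of an affine function we use the regularization of Lasry and Lions \cite{LL,Ber}, and we keep the negative term in the weighted mass inequality. This term controls the angle between the velocity and the normal to the cone. The main new step is a similar inequality for the weighted \emph{energy}, in which gravitational attraction has a favourable sign. It shows that the force near the cone is square integrable in time, in a norm that can be paired with the angular term in the same way as Ladyzhenskaya's inequality is used for the planar Navier--Stokes equations. From this we deduce that the solution is uniformly smooth outside the cone, by an induction modelled on the propagation of regularity for KdV \cite{ILP}, and that its low frequencies are small near the cone. Strichartz estimates then give the power $5/4$, and a Knapp wave packet shows that it is attained.

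\section{Preliminaries}\label{sec:prelim}

Fix $t>0$, a non-empty set $X$, and parameters $0<\varepsilon\le1$ and $\ell>0$. The running time is $\tau\in[0,t]$, and a dot denotes $\partial_\tau$. Constants may depend on $d$, $\varepsilon$, Sobolev indices and cutoff functions, but never on $X$, $t$, $\tau$ or $\ell$. We write $\|\cdot\|$ and $\|\cdot\|_\sigma$ for the norms of $L^2$ and $H^\sigma$, and
\[
\Lambda=\ja\nabla,\qquad\Theta=-i\nabla\Lambda^{-1},\qquad\kappa(\tau)=\ja\tau^{-1}+\ja{t-\tau}^{-1}.
\]
Note that $\int_0^t(\kappa^2+\kappa^{3/2})\dd\tau\lesssim1$. Scalar products are linear in the second variable.

\subsection{A weight adapted to the light cone}

\begin{lemma}\label{lem:f}
Let $h=\min(\dist(\cdot,X),\ell)$. There is a bounded function $f(\tau,x)$, Lipschitz in $\tau$ and smooth in $x$, such that $b:=\nabla f$ satisfies:
\begin{enumerate}
\item $|b|\le1$, and $|\partial_x^\alpha b|\le C_\alpha\kappa$ for $|\alpha|\ge1$;
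\item $\dot f=-\frac12(1+|b|^2)-r$, where $r\ge0$ and $|\partial_x^\alpha r|\le C_\alpha\kappa^2$ for all $\alpha$;
\item $f(t,\cdot)\ge h-t-\varepsilon$, $f(\tau,\cdot)\le\sup h-\tau$, and $f(\tau,x)\le\varepsilon$ if $\dist(x,X)\le\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set
\[
S_0(x)=\sup_y\Big\{h(y)-\frac{|x-y|^2}{2t}\Big\},\qquad S_\tau(x)=\inf_y\Big\{S_0(y)+\frac{|x-y|^2}{2\tau}\Big\}.
\]
These functions are bounded and $1$-Lipschitz, and $\dot S+\frac12|\nabla S|^2=0$ almost everywhere by the Hopf--Lax formula. The function $S_\tau-|x|^2/2\tau$ is concave, and $S_0+|x|^2/2t$ is convex. The quadratic form $\frac{|x-y|^2}{\tau}+\frac{|x|^2}{t-\tau}-\frac{|y|^2}{t}$ is non-negative, so $S_\tau+|x|^2/2(t-\tau)$ is the infimum in $y$ of a convex function of $(x,y)$, and is convex. Hence $|\nabla^2S_\tau|\le\max(\frac1\tau,\frac1{t-\tau})$.

Let $\eta\ge0$ be a mollifier supported in $B(0,\varepsilon)$, and put $f=\eta*S_\tau-(\tau+t)/2$. Then (1) holds, and (2) holds with
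\[
r(x)=\frac14\iint|\nabla S_\tau(y)-\nabla S_\tau(y')|^2\,\eta(x-y)\eta(x-y')\dd y\dd y' .
\]
For (3), note that $S_t\ge h$, $S_\tau\le\sup h$ and $S_0\le h+t/2$. The last inequality gives $S_\tau(x)\le(t+\tau)/2$ when $\dist(x,X)\le\tau$.
\end{proof}

\subsection{Conjugated operators}

Let $S^m$ be the symbol class $S^m_{1,0}$, with seminorms bounded independently of $X,t,\tau,\ell$, and let $\Psi^m$ be the corresponding operators. We use the standard calculus \cite[Chapter XVIII]{Hor}.

Let $P\in\Psi^m$ be a Fourier multiplier whose kernel and its derivatives are $O(e^{-\mu'|z|})$ for $|z|\ge1$, and let $|\mu|\le\min(1,\frac34\mu')$. Conjugation by $e^{\mu f}$ multiplies the kernel by $e^{\mu(f(x)-f(x-z))}$, which differs from $e^{\mu b(x)\cdot z}$ by $O(|\mu|\kappa|z|^2e^{|\mu z|})$. Hence $e^{\mu f}Pe^{-\mu f}\in\Psi^m$, with symbol in $P(\xi+i\mu b(x))+\mu\kappa S^{m-2}$. In particular,
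\begin{equation}\label{eq:conj}
e^{\mu f}\Lambda e^{-\mu f}\in\Lambda+i\mu\,b\cdot\Theta+\mu\Psi^{-1},\qquad0<\mu\le\tfrac12,
\end{equation}
and the $x$-derivatives of the symbol of this operator lie in $\mu\kappa S^0$.

For $\mu=1$ we first remove the tail of the kernel. For $\varrho\ge1$ let
\[
T_\varrho=-\frac1{2\sqrt\pi}\int_\varrho^\infty e^{-\theta\Lambda^2}\theta^{-3/2}\dd\theta .
\]
Since $\Lambda=\frac1{2\sqrt\pi}\int_0^\infty(1-e^{-\theta\Lambda^2})\theta^{-3/2}\dd\theta$, the kernel of $\Lambda-T_\varrho$ has Gaussian decay. As $|b|\le1$, the operator $e^f\Lambda^2e^{-f}$ is accretive, so $\|e^fe^{-\theta\Lambda^2}e^{-f}\|\le1$; this is Davies' argument \cite{Dav}. Factoring out $e^{-\Lambda^2/2}$ on both sides, we get for every $n$
\begin{equation}\label{eq:tail}
\|e^fT_\varrho e^{-f}\|_{H^{-n}\to H^n}\le C_n\varrho^{-1/2}.
\end{equation}

\subsection{The dissipation}

Let $U=(\Theta,\Lambda^{-1})$. Its symbol is a unit vector of $\R^{d+1}$. Put $\bb=(b,0)$ and $\Gamma(x,\xi)=|U(\xi)-\bb(x)|^2$. By Lemma \ref{lem:f}(2),
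\begin{equation}\label{eq:square}
\dot f+b\cdot\Theta(\xi)=-\tfrac12\Gamma-r .
\end{equation}
This leads us to define
\[
\cD(v)^2=\|(U-\bb)v\|^2+\kappa^2\|v\|^2,\qquad\cD_\sigma(v)=\cD(\Lambda^\sigma v).
\]
The last component of $U-\bb$ shows that $\|v\|_{\sigma-1}\le\cD_\sigma(v)$. We use the following facts freely.

\begin{lemma}\label{lem:D}
\begin{enumerate}
\item If $P\in\Psi^m$, then $\cD_\sigma(Pv)\lesssim\cD_{\sigma+m}(v)$.
\item Let $(g_\theta)$ be real functions with $\int g_\theta^2\dd\theta=1$ and $\int|\partial^\alpha g_\theta|^2\dd\theta\le C_\alpha$. Then $\int\|g_\theta v\|_\sigma^2\dd\theta\asymp\|v\|_\sigma^2$ and $\int\cD_\sigma(g_\theta v)^2\dd\theta\asymp\cD_\sigma(v)^2$.
\item If $\supp v\subset B(y,M)$, then $\|(U-\bb(y))\Lambda^\sigma v\|\le C_M\cD_\sigma(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The commutator of $U-\bb$ with an element of $\Psi^0$ lies in $\Psi^{-1}$. This gives (1), also for symbols with values in a Hilbert space. Apply it to $v\mapsto(g_\theta v)_\theta$ and to its adjoint, which is a left inverse, to get (2). For (3), use that $[\bb,\Lambda^\sigma]\in\Psi^{\sigma-1}$ and that $\bb-\bb(y)$ and its derivatives are $O(\kappa)$ on $B(y,2M)$.
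\end{proof}

A \emph{partition at scale $M$} is a family $\chi_y=\chi(\cdot-y)$, $y\in\R^d$, with $\chi\in C_c^\infty(B(0,M))$ real and $\int\chi^2=1$, obtained by rescaling a fixed function. The constants in (2) are uniform for $M\ge1$.

\section{Weighted estimates for general potentials}\label{sec:general}

Let $V=w*|\psi|^2$. In this section we only use that $V$ is real. We set
\[
u=e^f\psi,\qquad v_L=e^{f/L}\psi,\qquad m_L=\|v_L\|^2 .
\]
The function $v=e^{\mu f}\psi$ satisfies
\[
\dot v=\cL_\mu v-iVv,\qquad\cL_\mu=\mu\dot f-ie^{\mu f}\Lambda e^{-\mu f}.
\]
By \eqref{eq:conj} and \eqref{eq:tail}, $\cL_\mu+i\Lambda$ is bounded on $L^2$. Considering $e^{i\tau\Lambda}v$, we see that $\frac{\mathrm d}{\mathrm d\tau}\|v\|^2=2\Re\ja{v,\cL_\mu v}$ under the assumptions of Theorem \ref{th:general}.

\subsection{The weighted mass}

\begin{prop}\label{prop:basic}
If $\mu=1$ or $0<\mu\le\frac12$, then
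\begin{equation}\label{eq:basic}
\Re\ja{v,\cL_\mu v}\le-c\mu\,\cD(v)^2+C\mu\kappa^2\|v\|^2,
\end{equation}
with $c,C>0$ independent of $\mu$.
\end{prop}

\begin{proof}
\emph{Step 1: constant $b$.} Let $|b|\le1$ and write $\sqrt{1+(\xi+ib)^2}=\alpha+i\beta$ with $\alpha\ge0$. We claim that
\begin{equation}\label{eq:const}
1+|b|^2-2\beta\ge\Gamma/48 .
\end{equation}
This is clear if $\beta\le\frac14$, since $\Gamma\le4$. Let $\beta>\frac14$. We have $\alpha\beta=b\cdot\xi$ and $\alpha^2=|\xi|^2+\gamma^2$, where $\gamma^2=1-|b|^2+\beta^2$. Thus $\alpha\ge|\xi|$, $\beta\le|b|$ and $\frac14\le\gamma\le1$. Now
\[
1+|b|^2-2\beta=|\xi/\alpha-b|^2+\gamma^2/\alpha^2 .
\]
Since $|\xi|\le\alpha\le\ja\xi$, we have $\gamma/\alpha\ge\frac14\ja\xi^{-1}$ and $|\xi/\alpha-\Theta(\xi)|\le\ja\xi^{-1}$. This proves \eqref{eq:const}.

\emph{Step 2: $\mu=1$.} Let $g$ be supported in $B(y,M)$ and put $b_0=b(y)$. On this ball $f$ is an affine function of gradient $b_0$ plus a function $\tilde f\in C_c^\infty$ whose derivatives of all orders are $O_M(\kappa)$. Let $A$ be the Fourier multiplier $\sqrt{1+(\xi+ib_0)^2}$. Up to a bounded multiplier with compact support, $A\in\Lambda+\Psi^0$. Hence $e^{\tilde f}Ae^{-\tilde f}-A-i\nabla\tilde f\cdot\Theta$ has norm $O_M(\kappa)$ from $L^2$ to $H^1$. Moreover $\dot f\le-\frac12(1+|b_0|^2)-b_0\cdot(b-b_0)$. With \eqref{eq:const} we obtain
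\begin{align*}
\Re\ja{g,\cL_1g}&\le-\tfrac1{96}\|(U-\bb(y))g\|^2+\Re\ja{g,(b-b_0)\cdot(\Theta-b_0)g}+C_M\kappa\|g\|\|g\|_{-1}\\
&\le-c\,\cD(g)^2+C_M\kappa^2\|g\|^2,
\end{align*}
where $c$ does not depend on $M$.

Take a partition at scale $M\ge1$ and let $G=\Im(e^f\Lambda e^{-f})$, so that $\Re\cL_1=\dot f+G$. Split $G=G'+G''$ according to $\Lambda=(\Lambda-T_\varrho)+T_\varrho$. Then $G'\in\Psi^0$, with seminorms depending on $\varrho$, and
\[
G'-\int\chi_yG'\chi_y\dd y=\frac12\int[\chi_y,[\chi_y,G']]\dd y\in C_\varrho M^{-2}\Psi^{-2}.
\]
We bound $G''$ by \eqref{eq:tail}. This gives
\[
\Re\ja{v,\cL_1v}\le\int\Re\ja{\chi_yv,\cL_1\chi_yv}\dd y+(C\varrho^{-1/2}+C_\varrho M^{-2})\|v\|_{-1}^2 .
\]
Apply the local estimate and Lemma \ref{lem:D}(2), and choose first $\varrho$ and then $M$ large.

\emph{Step 3: $\mu\le\frac12$.} We use an identity from the theory of positive commutators \cite{Kato}. Write $\mathbf DW=\dot W+i[\Lambda,W]$, so that $\mathbf D(e^{2\mu f})=2e^{\mu f}(\Re\cL_\mu)e^{\mu f}$. For $a\in\R$ let $W_a=1-(1+e^{2(f-a)})^{-1}$. Since $\mathbf D$ is a derivation,
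\[
\mathbf DW_a=2q_a(\Re\cL_1)q_a,\qquad q_a=\frac1{2\cosh(f-a)} .
\]
Finally $e^{2\mu f}=\frac{2\sin\pi\mu}\pi\int e^{2\mu a}W_a\dd a$. So \eqref{eq:basic} follows from Step 2 and Lemma \ref{lem:D}(2), applied to a constant multiple of the family $(e^{\mu(a-f)}q_a)_{a\in\R}$.
\end{proof}

By Gronwall's lemma, for $L=1$ or $L\ge2$,
\begin{equation}\label{eq:massflux}
m_L(\tau)+\frac1L\int_{\tau'}^\tau\cD(v_L)^2\lesssim m_L(\tau')\lesssim\|\psi_0\|^2,\qquad0\le\tau'\le\tau\le t .
\end{equation}
The last inequality holds because $f(0,\cdot)\le\varepsilon$ on $X$.

\begin{lemma}\label{lem:ode}
Let $s>0$, $L\ge2$ and $0\le\eta\le1$. Suppose that on $[0,\tau]$ we can write $v_L=v'+v''$ with $\|v'\|_s\le A$ and $\|v''\|\le A\eta$. Then $\|v_L(\tau)\|\lesssim A\big(\eta+(L/\ja\tau)^{s/2}\big)$.
\end{lemma}

\begin{proof}
Let $y=m_L/A^2\le4$. If $y\le16\eta^2$ at some time in $[0,\tau]$, use \eqref{eq:massflux}. Otherwise, split at the frequency $N=(4A/\|v_L\|)^{1/s}\ge1$. This gives $\|v_L\|\le2N\|v_L\|_{-1}+AN^{-s}+A\eta$, and hence $\|v_L\|_{-1}\ge\|v_L\|/4N$. By \eqref{eq:basic}, $\dot y\le-cL^{-1}y^{1+1/s}+C\kappa^2y$ on $[0,\tau]$, so $y(\tau)\lesssim(L/\ja\tau)^s$.
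\end{proof}

\begin{proof}[Proof of Theorem \ref{th:general}]
Take $\varepsilon=1$ and $\ell>\dist(X,Y)$. Then $f(t,\cdot)\ge\delta-1$ on $Y$, and \eqref{eq:gen1} follows from \eqref{eq:massflux} with $L=1$.

Next, split $v_L$ smoothly into parts supported in $\{f\le2L\}$ and $\{f\ge L\}$. The first has $H^s$ norm $\lesssim\|\psi\|_s$. The second has $L^2$ norm $\le e^{1-L}\|u\|\lesssim e^{-L}\|\psi_0\|$. Lemma \ref{lem:ode} gives
\begin{equation}\label{eq:crude0}
\|v_L(\tau)\|\lesssim\big(e^{-L}+(L/\ja\tau)^{s/2}\big)\sup_{[0,\tau]}\|\psi\|_s .
\end{equation}
The choice $\tau=t$ and $L=2+\delta_-+\frac s2\log\ja t$ proves \eqref{eq:gen2}.
\end{proof}

\subsection{Weighted Sobolev norms}

By a \emph{cutoff} we mean a smooth non-decreasing function $\vartheta$ on $\R$, equal to $0$ near $-\infty$ and to $1$ near $+\infty$, such that $\vartheta\vartheta'=\zeta^2$ with $\zeta$ smooth. We also write $\vartheta$ for $\vartheta(f(\tau,x))$. The notation $\vartheta\prec\tilde\vartheta$ means that $\tilde\vartheta=1$ near $\supp\vartheta$. A cutoff is \emph{exterior} if its support lies in $(\varepsilon,\infty)$; then $\vartheta u=0$ at $\tau=0$. In the next statement $\psi$ is a smooth solution.

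\begin{prop}\label{prop:sob}
Let $I\in\Psi^\sigma$ be a Fourier multiplier with $I(\xi)\asymp\ja\xi^\sigma$.
\begin{enumerate}
\item For $L\ge2$ and $v=v_L$,
\[
\frac{\mathrm d}{\mathrm d\tau}\|Iv\|^2\le-\frac cL\cD_\sigma(v)^2+C\kappa^2\|v\|_\sigma^2+2\Im\ja{I^2v,Vv}.
\]
\item For $\vartheta\prec\tilde\vartheta$, $v=\vartheta u$ and any $n$,
\[
\frac{\mathrm d}{\mathrm d\tau}\|Iv\|^2\le-c\,\cD_\sigma(v)^2+C\kappa^2\|v\|_\sigma^2+C\cD_{\sigma-\frac12}(\tilde\vartheta u)^2+C\|u\|_{-n}^2+2\Im\ja{I^2v,Vv}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
(1) With $\mu=1/L$, the $x$-derivatives of the symbol of $\cL_\mu$ lie in $\mu\kappa S^0$. Hence $[I,\cL_\mu]I^{-1}\in\mu\kappa\Psi^{-1}$, and it suffices to apply \eqref{eq:basic} to $Iv$.

(2) Let $\omega=\vartheta e^f$. Then $\dot v=-i(\Lambda+V)v+(\dot\omega+i[\Lambda,\omega])\psi$. Let $\Lambda_0$ be obtained by cutting off the kernel of $\Lambda$ smoothly to a small ball. By \eqref{eq:tail}, both $\Lambda-\Lambda_0$ and its conjugate by $e^f$ are smoothing, so they contribute $O(\|u\|_{-n}^2)$. It remains to estimate $\ja{u,Qu}$, where
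\[
Q=2\Re\big(\vartheta I^2(\dot\omega+i[\Lambda_0,\omega])e^{-f}\big).
\]
If the ball is small enough, $Q=\tilde\vartheta Q\tilde\vartheta$. We compare $-Q$ with
\[
Q'=\vartheta I\tilde\Gamma I\vartheta+\zeta I\tilde\Gamma I\zeta,\qquad\tilde\Gamma=\sum_j(U_j-\bb_j)^2+2r .
\]

Let $\cR^m$ be the set of symbols $\sum_j(U_j-\bb_j)e_j+\kappa e_0$ with $e_j\in S^m$. It contains $S^{m-1}$, and $\Gamma+2r\in\cR^0$. We have $\partial_x\cR^m\subset\cR^m$. We also have $b\cdot\partial_\xi\cR^m\subset\cR^{m-1}$, because
\[
\ja\xi\,b\cdot\partial_\xi U=(\bb-U)-\big((\bb-U)\cdot U\big)U .
\]
By \eqref{eq:square}, and since $(b\cdot\partial_\xi)^3\ja\xi=-\frac12(b\cdot\partial_\xi)^2\Gamma$, the Weyl symbol of $\dot\omega+i[\Lambda_0,\omega]$ lies in
\[
e^f\big(-\tfrac12(\vartheta+\vartheta')(\Gamma+2r)+\cR^{-2}\big).
\]
The Weyl symbol of $\tilde\Gamma$ lies in $\Gamma+2r+\kappa S^{-2}$.

Now expand the Weyl products defining $-Q$ and $Q'$. Both have leading term $(\vartheta^2+\zeta^2)I^2(\Gamma+2r)$. The first order terms are imaginary, so they cancel. In a second order term, each $\xi$-derivative falling on $\Gamma$ is paired with an $x$-derivative of a function of $f$. This produces either $b\cdot\partial_\xi$ or a factor $\nabla^2f=O(\kappa)$. So the symbol of $Q+Q'$ lies in $\cR^{2\sigma-2}$, and
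\[
|\ja{u,(Q+Q')u}|\lesssim\|\tilde\vartheta u\|_{\sigma-\frac32}\cD_{\sigma-\frac12}(\tilde\vartheta u)\le\cD_{\sigma-\frac12}(\tilde\vartheta u)^2 .
\]
Since $\ja{u,Q'u}\ge\cD(Iv)^2-\kappa^2\|Iv\|^2$, the proof is complete.
\end{proof}

We apply this to the weighted free flow $\cS(\tau,\tau')=e^{f(\tau)}e^{-i(\tau-\tau')\Lambda}e^{-f(\tau')}$, $\tau'\le\tau$.

\begin{lemma}\label{lem:free}
For all $\sigma\in\R$, $k,n\ge0$ and $\vartheta_1\prec\vartheta_2$,
\begin{align}
\|\cS(\tau,\tau')\|_{H^{\sigma+2k}\to H^\sigma}&\lesssim\ja{\tau-\tau'}^{-k},\label{eq:free1}\\
\|\vartheta_1\cS(\tau,\tau')(1-\vartheta_2)\|_{H^{-n}\to H^n}&\lesssim\ja{\tau-\tau'}^{-k}.\label{eq:free2}
\end{align}
\end{lemma}

\begin{proof}
Let $\psi$ be a free solution and $J=(4-\Delta)^{\sigma/2}$. Then $J\psi$ is a free solution too, and $e^fJ^{\pm1}e^{-f}\in\Psi^{\pm\sigma}$. By \eqref{eq:basic}, $y=\|e^fJ\psi\|^2\asymp\|u\|_\sigma^2$ satisfies $\dot y\le-c\,\cD_\sigma(u)^2+C\kappa^2y$. This gives \eqref{eq:free1} for $k=0$. If $\|u(\tau')\|_{\sigma+2k}\le1$, interpolation then gives $\cD_\sigma(u)^2\ge\|u\|_{\sigma-1}^2\gtrsim y^{1+1/2k}$, and \eqref{eq:free1} follows.

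For \eqref{eq:free2}, let $u(\tau')=(1-\vartheta_2)g$ with $\|g\|_{-n}\le1$. We have just seen that $\int\cD_{-n}(u)^2\lesssim1$. Apply Proposition \ref{prop:sob}(2) with $V=0$ and $\sigma=-n+\frac12,-n+1,\dots$ along a chain of cutoffs between $\vartheta_2$ and $\vartheta_1$. This bounds $\vartheta_1u$ in every Sobolev space. Interpolate with $\|u\|_{-n-4k}\lesssim\ja{\tau-\tau'}^{-2k}$.
\end{proof}

\section{Maximal velocity estimates for attractive interactions}\label{sec:attr}

We now assume (W) and \eqref{eq:class}. Constants may depend on $w$ and $R$. We may suppose that $\psi_\tau\in\bigcap_nH^n$. Indeed, we can mollify $\psi_0$, which enlarges $X$ arbitrarily little, and use continuous dependence and persistence of regularity \cite[Theorem 2.2 and proof of Theorem 2.7]{BFG}.

Put $\rho=|\psi|^2$. By Kato's inequality $\|V\|_{L^\infty}\lesssim1$. From now on $L$ and $K$ denote powers of $2$ not smaller than $16$. We first record that
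\begin{equation}\label{eq:crude}
m_L(\tau)\lesssim L^{1/2}\ja\tau^{-2/5}.
\end{equation}
Let $L'=16+\log\ja\tau$. For $L\ge L'$, \eqref{eq:crude} follows from \eqref{eq:crude0}. For $L\le L'$, H\"older's inequality gives $m_L\le m_{L'}^{1-\theta}m_1^\theta$ with $\theta\le\frac1{16}$, and we apply \eqref{eq:crude0} to $L'$.

Let $\ja{f_-}$ stand for $\ja{\max(-f,0)}$. Since $f$ is $1$-Lipschitz, for $j=1,2$ we have
\begin{equation}\label{eq:peetre}
\ja{x-y}^{-j}\lesssim\ja{f_-(x)}^j\ja{f_-(y)}^{-j}\lesssim\ja{f_-(x)}^j\sum_KK^{-j}e^{2f(y)/K}.
\end{equation}

Near a point $y$ we use coordinates $x=(z,x')\in\R\times\R^2$ with the $z$-axis parallel to $b(y)$, and we write $L^pL^q=L^p_zL^q_{x'}$. The transverse part $\Theta'$ of $\Theta$ is then a part of $U-\bb(y)$. For $g$ supported in a ball of fixed radius around $y$, the Sobolev and Kato inequalities in $\R^2$ and Lemma \ref{lem:D}(3) give
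\begin{equation}\label{eq:lady}
\|g\|_{L^2L^4}^2+\int\frac{|g(x)|^2}{|x-y|}\dd x\lesssim\big\||\nabla'|^{1/2}g\big\|^2\le\|g\|_{\frac12}\|\Theta'g\|_{\frac12}\lesssim\|g\|_{\frac12}\cD_{\frac12}(g).
\end{equation}
In particular,
\begin{equation}\label{eq:near}
e^{f(x)/L}\int_{|x-y|\le1}\frac{\rho(y)}{|x-y|}\dd y\lesssim\cD_{\frac12}(v_L).
\end{equation}

\subsection{The energy flux through the light cone}

The first lemma says that the current is $b\rho$, up to a term controlled by the dissipation.

\begin{lemma}\label{lem:current}
Let $\varphi$ be real and smooth, with $|\nabla\varphi|\le P:=\sum_Kc_Ke^{2f/K}$ and $c_K\ge0$. Then
\[
\Big|\ja{\psi,i[\Lambda,\varphi]\psi}-\int b\cdot\nabla\varphi\,\rho\Big|\lesssim\sum_Kc_K\|v_K\|\cD(v_K).
\]
\end{lemma}

\begin{proof}
Take a partition at scale $1$ and let $g_y=\chi_y^2\psi$. By Schur's test and Lemma \ref{lem:D}, it suffices to show that
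\begin{equation}\label{eq:pair}
\big|\ja{g_y,(i[\Lambda,\varphi]-b\cdot\nabla\varphi)g_{y'}}\big|\lesssim e^{-|y-y'|/2}P(y)\big(\|g_y\|\cD(g_{y'})+\cD(g_y)\|g_{y'}\|\big).
\end{equation}
Note that $P(x)\le e^{|x-y|/8}P(y)$. If $|y-y'|\ge4$, the kernel of $[\Lambda,\varphi]$ and its gradient are $O(e^{-|y-y'|/2}P(y))$ near the supports. Then \eqref{eq:pair} follows from $\|g_y\|_{-1}\le\cD(g_y)$.

If $|y-y'|\le4$, we may subtract a constant from $\varphi$ and cut it off, so that $\|\nabla\varphi\|_{L^\infty}\lesssim P(y)$. By Calder\'on's commutator theorem, in the form given for $\Psi^1$ in \cite{CM}, the operator $Z=i[\Lambda,\varphi]$ satisfies $\|Z\|_{L^2\to L^2}\lesssim\|\nabla\varphi\|_{L^\infty}$. The identity
\[
(\xi-\xi')\cdot\big(\Theta(\xi)+\Theta(\xi')\big)=\big(\ja\xi-\ja{\xi'}\big)\big(2-\tfrac12|U(\xi)-U(\xi')|^2\big)
\]
shows that
\[
Z-b(y)\cdot\nabla\varphi=\Re\big(\nabla\varphi\cdot(\Theta-b(y))\big)+\frac14\sum_j\big[U_j-\bb_j(y),[U_j,Z]\big].
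\]
Each term has a factor $U-\bb(y)$ on its left or on its right. Lemma \ref{lem:D}(3) and the bound $|b-b(y)|\lesssim\kappa$ give \eqref{eq:pair}.
\end{proof}

\begin{prop}[Energy flux]\label{prop:flux}
For all $L$ and $\tau$,
\[
\|v_L(\tau)\|_{\frac12}\lesssim1,\qquad m_L(\tau)\lesssim(L/\ja\tau)^{1/2},\qquad\int_0^t\cD_{\frac12}(v_L)^2\dd\tau\lesssim L^{7/4}.
\]
\end{prop}

\begin{proof}
Let $\mu=1/L$, $\omega=e^{\mu f}$, $W=\omega^2$ and $v=\omega\psi$. The weighted energy
\[
\mathcal E=\|v\|_{\frac12}^2+\frac12\int WV\rho
\]
satisfies $\mathcal E=\|v\|_{1/2}^2+O(1)$ and $\mathcal E(0)\lesssim1$. Set
\[
\varphi(x)=\int w(x-y)\big(W(x)-W(y)\big)\rho(y)\dd y .
\]
Since $w$ is even,
\begin{align*}
\frac{\mathrm d}{\mathrm d\tau}\,\frac12\int WV\rho&=\frac12\int\dot WV\rho+\ja{\psi,i[\Lambda,\omega V\omega]\psi}-\frac12\ja{\psi,i[\Lambda,\varphi]\psi},\\
\ja{\psi,i[\Lambda,\omega V\omega]\psi}&=-2\Im\ja{\Lambda v,Vv}+2\Re\ja{Vv,i[\Lambda,\omega]\psi}.
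\end{align*}
We add Proposition \ref{prop:sob}(1) with $I=\Lambda^{1/2}$. The terms $\Im\ja{\Lambda v,Vv}$ cancel, and
\begin{equation}\label{eq:Edot}
\dot{\mathcal E}+c\mu\cD_{\frac12}(v)^2\le C\kappa^2\|v\|_{\frac12}^2+\mu\int\dot fV|v|^2+2\Re\ja{Vv,i[\Lambda,\omega]\psi}-\frac12\ja{\psi,i[\Lambda,\varphi]\psi}.
\end{equation}

\emph{The main terms.} We have $1-|b|^2\in(U+\bb)\cdot(U-\bb)+\Psi^{-1}$. Hence Lemma \ref{lem:f}(2) and \eqref{eq:conj} give
\[
\|(\dot f+|b|^2)v\|\lesssim\cD(v),\qquad\big\|i[\Lambda,\omega]\psi-\mu|b|^2v\big\|\lesssim\mu\cD(v).
\]
Let $E=\ja{\psi,i[\Lambda,\varphi]\psi}-\int b\cdot\nabla\varphi\,\rho$. Each of the last three terms of \eqref{eq:Edot} contains a multiple of $\mu\int|b|^2V|v|^2$. The coefficients are $-1$, $2$ and $-1$, so these multiples cancel. What remains is $O(\mu\|Vv\|\cD(v)+|E|)$ plus
\[
\Pi=-\frac12\iint\frac{w'(|x-y|)}{|x-y|}\,b(x)\cdot(x-y)\,\big(W(x)-W(y)\big)\rho(x)\rho(y)\dd x\dd y .
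\]
Here we use the sign $w'\ge0$. We have $b(x)\cdot(x-y)=f(x)-f(y)+O(\kappa|x-y|^2)$. The integrand is therefore non-negative unless both $b(x)\cdot(x-y)$ and $f(x)-f(y)$ are $O(\kappa|x-y|^2)$. In that case $|W(x)-W(y)|\lesssim\kappa^{1/2}|x-y|(W(x)+W(y))$. Since $w'(|x|)\lesssim|x|^{-2}$, we get $\Pi\le C\kappa^{3/2}$.

\emph{The error terms.} We have
\[
|\nabla\varphi(x)|\lesssim\mu\int\frac{W(x)+W(y)}{|x-y|}\rho(y)\dd y .
\]
For $|x-y|\le1$ we use \eqref{eq:near}. For $|x-y|\ge1$ we use \eqref{eq:peetre} with $j=1$, in both orders, together with \eqref{eq:crude} and the bound $\ja{f_-}W\lesssim L(e^{f/L}+e^{2f/L})$. This yields
\[
|\nabla\varphi|\lesssim\mu\cD_{\frac12}(v)\,e^{f/L}+\ja\tau^{-2/5}\Big(e^{f/L}+e^{2f/L}+L^{1/2}\sum_KK^{-1}e^{2f/K}\Big).
\]
In the same way $\|Vv\|\lesssim\cD_{1/2}(v)+L\ja\tau^{-2/5}(\|v_L\|+\|v_{2L}\|)$. Put $\cD^*=\cD(v_L)+\cD(v_{2L})$. By Lemma \ref{lem:current} and \eqref{eq:crude},
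\[
\mu\|Vv\|\cD(v)+|E|\lesssim\mu\cD_{\frac12}(v)\cD^*+\ja\tau^{-3/5}\Big(L^{1/4}\cD^*+L^{1/2}\sum_KK^{-3/4}\cD(v_K)\Big).
\]
By \eqref{eq:massflux}, $\|\cD(v_K)\|_{L^2_\tau}\lesssim K^{1/2}$. So, after absorbing $\cD_{1/2}(v)$ in the left side of \eqref{eq:Edot}, the errors have time integral $O(L^{3/4})$. Gronwall's lemma gives
\[
\sup_\tau\|v_L\|_{\frac12}^2+\frac1L\int_0^t\cD_{\frac12}(v_L)^2\lesssim L^{3/4}.
\]
Finally $\|v_L\|_{1/2}\lesssim\|v_{16}\|_{1/2}+\|\psi\|_{1/2}\lesssim1$, by a smooth splitting at $f=0$. The bound on $m_L$ follows from Lemma \ref{lem:ode} with $\eta=0$.
\end{proof}

We set
\begin{equation}\label{eq:F}
F(\tau)=\sum_LL^{-2}\cD_{\frac12}(v_L),\qquad\text{so that}\qquad\int_0^tF^2\dd\tau\lesssim1,
\end{equation}
and $L_y=\ja{f_-(y)}$. Since $m_L\le\|v_L\|_{1/2}\cD_{1/2}(v_L)$, \eqref{eq:peetre} and Proposition \ref{prop:flux} give
\begin{equation}\label{eq:far}
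\int\frac{\rho(x)\dd x}{\ja{x-y}}\lesssim L_y\ja\tau^{-1/2},\qquad\int\frac{\rho(x)\dd x}{\ja{x-y}^2}\lesssim L_y^2\min\big(\ja\tau^{-1/2},F\big).
\end{equation}

\subsection{Commutators with the potential}

Let $P_N$, $N=1,2,4,\dots$, be the Littlewood--Paley projections. In the coordinates attached to $y$, set
\[
\cN_{p,\alpha}(V)=\|\nabla V\|_{L^\infty L^p}+\sup_{N\ge2}N^{\frac32+\alpha}\|P_NV\|_{L^2L^p}.
\]

\begin{lemma}\label{lem:comm}
Let $V$ be any real smooth function and let $g$ be supported in $B(y,1)$.
\begin{enumerate}
\item If $\alpha\ge0$ and $0\le\sigma<1+\alpha$, then $|\Im\ja{\Lambda^{2\sigma}g,Vg}|\lesssim\cN_{2,\alpha}(V)\|g\|_\sigma\cD_\sigma(g)$.
\item If $\cN_{8/7,0}(V)\le\eta N_0^{-3/4}F^{1/4}$ for some $\eta,N_0,F>0$, then
\[
|\Im\ja{\Lambda^{-8/3}g,Vg}|\lesssim\eta\Big(F^2\|g\|_{-\frac43}^2+\cD_{-\frac43}(g)^2+N_0^{-8/3}\big(F^2\|g\|^2+\cD(g)^2\big)\Big).
\]
\end{enumerate}
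\end{lemma}

\begin{proof}
Let $g_k=P_kg$, $a_k=\|g_k\|$ and $d_k=\|(U-\bb(y))g_k\|$. Then $\|\nabla'g_k\|\lesssim kd_k$ and $\sum k^{2\sigma}d_k^2\lesssim\cD_\sigma(g)^2$. Define $\theta$ and $q$ by $\theta=2/q=1-1/p$. By the Gagliardo--Nirenberg inequality in $x'$ and Bernstein's inequality in $z$,
\[
\|g_k\|_{L^2L^q}\lesssim k^{1/2}x_k,\qquad\|g_k\|_{L^\infty L^q}\lesssim kx_k,\qquad\text{where }x_k=k^{\frac12-\theta}a_k^\theta d_k^{1-\theta}.
\]
We have to sum the terms $\ja{g_k,[\Lambda^{2\sigma},V]g_N}$, and by symmetry we may take $k\le N$.

If $k\ge N/8$, we may replace $\Lambda^{2\sigma}$ by a convolution whose kernel $M$ satisfies $\int|x||M(x)|\dd x\lesssim N^{2\sigma-1}$. The term is then $\lesssim N^{2\sigma}\|\nabla V\|_{L^\infty L^p}\,x_kx_N$. If $k<N/8$, only frequencies of $V$ comparable to $N$ contribute. H\"older's inequality in $L^2L^p\times L^\infty L^q\times L^2L^q$ bounds the term by
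\[
\cN_{p,\alpha}(V)\,(k^{2\sigma}+N^{2\sigma})\,kN^{-1-\alpha}x_kx_N .
\]

For (1) take $p=2$, so that $x_k^2=a_kd_k$. The sum is at most
\[
C\cN_{2,\alpha}(V)\sum_{k\le N}(k/N)^{1+\alpha-\sigma}(k^\sigma x_k)(N^\sigma x_N),
\]
and Schur's test concludes.

For (2) take $p=\frac87$, $\theta=\frac18$ and $\sigma=-\frac43$. With $z_k=Fa_k+d_k$ we have $F^{1/8}x_k\le k^{3/8}z_k$. The sum is at most
\[
C\eta\sum_{k\le N}(k/N)^{1/24}\,(k^{-4/3}z_k)\,(N/N_0)^{3/4}N^{-4/3}z_N .
\]
Now use $(N/N_0)^{3/4}N^{-4/3}\le N^{-4/3}+N_0^{-4/3}$ and Schur's test.
\end{proof}

To use this lemma we localize. Take a partition at a scale $M\le1$ and define $I_\sigma>0$ by $I_\sigma^2=\int\chi_y\Lambda^{2\sigma}\chi_y\dd y$. This is a Fourier multiplier as in Proposition \ref{prop:sob}, and
\begin{equation}\label{eq:local}
\Im\ja{I_\sigma^2v,Vv}=\int\Im\ja{\Lambda^{2\sigma}\chi_yv,V\chi_yv}\dd y .
\end{equation}
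Let $\phi_y=\tilde\chi_y\psi$, where $0\le\tilde\chi_y\le1$ is smooth, equal to $1$ on $B(y,3M)$ and supported in $B(y,4M)$. On $B(y,2M)$, the derivatives of $w*(\rho-|\phi_y|^2)$ of order at least one are bounded by the second integral in \eqref{eq:far}. Constants added to $V$ do not change the integrand of \eqref{eq:local}. So in this integrand we may replace $V$ by
\[
V_y=w*|\phi_y|^2+V_y^{\mathrm{far}},\qquad\supp V_y^{\mathrm{far}}\subset B(y,2M),\qquad\|V_y^{\mathrm{far}}\|_{C^n}\lesssim L_y^2\min(\ja\tau^{-1/2},F).
\]

\begin{lemma}\label{lem:Vy}
For every $\alpha\ge0$,
\begin{gather*}
\cN_{2,0}(V_y)\lesssim L_y^2F,\qquad\cN_{8/7,0}(V_y)\lesssim L_y^2\ja\tau^{-3/8}F^{1/4},\\
\cN_{2,\alpha}(V_y)\lesssim L_y^2F+\|\phi_y\|_{\alpha+\frac12}\cD_{\alpha+\frac12}(\phi_y).
\end{gather*}
\end{lemma}

\begin{proof}
These bounds are clear for $V_y^{\mathrm{far}}$. Since $w$ is radial, $|\partial_zw|\lesssim|z||x|^{-3}$, so $\partial_zw(z,\cdot)$ is bounded in $L^1(\R^2)$ uniformly in $z$. Also $\nabla'w(z,\cdot)$ is an odd Calder\'on--Zygmund kernel on $\R^2$, uniformly in $z$. Therefore $\|\nabla w*g\|_{L^\infty L^p}\lesssim\|g\|_{L^1L^p}$ for $1<p<\infty$. Moreover $|\partial^\beta\hat w|\lesssim|\xi|^{-2-|\beta|}$, so Bernstein's inequality in $z$ gives $\|P_N(w*g)\|_{L^2L^p}\lesssim N^{-3/2}\|P_Ng\|_{L^1L^p}$.

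Take $g=|\phi_y|^2$. By Proposition \ref{prop:flux} with $L\asymp L_y$ and by \eqref{eq:lady},
\[
\|g\|_{L^1}\lesssim L_y^{1/2}\ja\tau^{-1/2},\qquad\|g\|_{L^1L^2}\lesssim L_y^2F .
\]
Since $\|g\|_{L^1L^{8/7}}\le\|g\|_{L^1}^{3/4}\|g\|_{L^1L^2}^{1/4}$, the first two bounds follow. For the third, argue as in \eqref{eq:lady} to get
\[
\|P_Ng\|_{L^1L^2}\lesssim\|\phi_y\|_{L^2L^4}\|P_{\gtrsim N}\phi_y\|_{L^2L^4}\lesssim N^{-\alpha}\|\phi_y\|_{\alpha+\frac12}\cD_{\alpha+\frac12}(\phi_y).\qedhere
\]
\end{proof}

\subsection{High and low frequencies near the cone}

\begin{prop}[Regularity outside the cone]\label{prop:ext}
For every exterior cutoff $\vartheta$ and every $\sigma\ge0$,
\[
\sup_\tau\|\vartheta u\|_\sigma^2+\int_0^t\cD_\sigma(\vartheta u)^2\dd\tau\lesssim1 .
\]
\end{prop}

\begin{proof}
For $\sigma=0$ this follows from \eqref{eq:massflux}. We increase $\sigma$ in steps of $\frac14$. Given $\vartheta$, choose an exterior $\tilde\vartheta$ with $\vartheta\prec\tilde\vartheta$. Take $M$ so small that $\tilde\vartheta=1$ on $\supp\tilde\chi_y$ whenever $\chi_y\vartheta\ne0$. For such $y$ we have $L_y=1$ and $\phi_y=\tilde\chi_ye^{-f}\tilde\vartheta u$.

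Let $\alpha=\max(0,\sigma-\frac34)$. The supremum $G(\tau)$ of $\cN_{2,\alpha}(V_y)$ over these $y$ satisfies $\int G^2\lesssim1$. This follows from Lemma \ref{lem:Vy} and \eqref{eq:F} if $\alpha=0$. If $\alpha>0$, we use in addition the induction hypothesis at the level $\alpha+\frac12=\sigma-\frac14$. With $v=\vartheta u$, Proposition \ref{prop:sob}(2), \eqref{eq:local} and Lemma \ref{lem:comm}(1) give
\[
\frac{\mathrm d}{\mathrm d\tau}\|I_\sigma v\|^2+c\,\cD_\sigma(v)^2\lesssim(\kappa^2+G^2)\|v\|_\sigma^2+\cD_{\sigma-\frac14}(\tilde\vartheta u)^2+\cD(u)^2 .
\]
Since $v(0)=0$, Gronwall's lemma completes the step.
\end{proof}

\begin{prop}[Low frequencies]\label{prop:low}
We have $\|v_{16}(\tau)\|_{-4/3}\lesssim\ja\tau^{-11/12}$.
\end{prop}

\begin{proof}
Let $v=v_{16}$, $M=1$ and $A=\|I_{-4/3}v\|^2$. By Lemma \ref{lem:Vy}, we can apply Lemma \ref{lem:comm}(2) at each $y$, with a small fixed $\eta$ and $N_0=c_\eta L_y^{-3}\ja\tau^{1/2}$. Note that $L_y^8e^{f(y)/8}\lesssim e^{f(y)/8}+e^{f(y)/16}$. Proposition \ref{prop:sob}(1) and \eqref{eq:local} therefore give
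\[
\dot A+c\|v\|_{-7/3}^2\lesssim(\kappa^2+F^2)A+\ja\tau^{-4/3}\sum_{L=16,32}\big(F^2m_L+\cD(v_L)^2\big).
\]
Splitting at a frequency comparable to $\ja\tau^{1/2}$, we have
\[
\frac{2A}{1+\tau}\le c\|v\|_{-7/3}^2+C\ja\tau^{-7/3}m_{16}.
\]
Hence $\tilde A=(1+\tau)^2A$ satisfies
\[
\frac{\mathrm d\tilde A}{\mathrm d\tau}\le C(\kappa^2+F^2)\tilde A+C\ja\tau^{2/3}H,\qquad H=\sum_{L=16,32}\big((F^2+\ja\tau^{-1})m_L+\cD(v_L)^2\big).
\]
By \eqref{eq:massflux}, \eqref{eq:F} and Proposition \ref{prop:flux}, the integral of $H$ over $[\tau,2\tau+1]\cap[0,t]$ is $O(\ja\tau^{-1/2})$. Summing over dyadic intervals and using Gronwall's lemma, we get $\tilde A\lesssim\ja\tau^{1/6}$, that is, $A\lesssim\ja\tau^{-11/6}$.
\end{proof}

Interpolating between Propositions \ref{prop:flux} and \ref{prop:low}, we obtain
\begin{equation}\label{eq:envelope}
\|v_{16}(\tau)\|_\sigma\lesssim\ja\tau^{\frac\sigma2-\frac14},\qquad-\tfrac43\le\sigma\le\tfrac12 .
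\end{equation}

\subsection{End of the proof}

Write $w=w_1+w_2$, where $w_1$ is $w$ multiplied by a smooth, even, compactly supported function equal to $1$ near $0$. Let $V=V_1+V_2$ be the corresponding splitting.

\begin{lemma}\label{lem:source}
Let $\vartheta$ be a cutoff and $J\subset[\tau/2,\tau]$ an interval of length at most $1$. Then
\[
\int_J\|(1-\vartheta)V_1u\|_{-4}\lesssim\ja\tau^{-5/4},\qquad\int_J\|(1-\vartheta)V_2u\|_{-4}\lesssim\ja\tau^{-17/12}.
\]
\end{lemma}

\begin{proof}
Let $v=v_{16}$. By \eqref{eq:far}, $(1-\vartheta)e^{15f/16}V_2$ is $O(\ja\tau^{-1/2})$ in $C^4$. The second bound follows from Proposition \ref{prop:low}.

For $g\in H^4\subset W^{2,\infty}$ we have
\[
\ja{g,(1-\vartheta)V_1u}=\int|v|^2\,e^{-f/8}\,w_1*\big(e^{f/8}\,\bar g(1-\vartheta)e^{13f/16}v\big).
\]
The operator $e^{-f/8}(w_1*\cdot)e^{f/8}$ lies in $\Psi^{-2}$, so it maps $W^{-2,8}$ to $L^8$. Multiplication by a function in $W^{2,\infty}$ is bounded on $W^{-2,8}$. Hence
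\begin{equation}\label{eq:tri}
\int_J\|(1-\vartheta)V_1u\|_{-4}\lesssim\|v\|_{L^{16}(J,L^{16/7})}^2\,\|\Lambda^{-2}v\|_{L^{8/3}(J,L^8)}.
\end{equation}

We recall the Strichartz estimate $\|e^{-i\tau\Lambda}g\|_{L^q(J,L^p)}\lesssim\|g\|_{2/q}$, valid for $\frac1q+\frac1p=\frac12$ and $q>2$ (see \cite[Appendix B]{BFG}). By \eqref{eq:conj}, $i\dot v=\Lambda v+(V+P)v$ with $P\in\Psi^0$. Moreover $\|V\|_{\dot H^{3/2}}\lesssim\|\rho\|_{L^{3/2}}\lesssim1$ and $\|V\|_{L^\infty}\lesssim1$, so multiplication by $V$ is bounded on $H^\sigma$ for $|\sigma|<\frac32$. By Duhamel's formula and \eqref{eq:envelope}, the right side of \eqref{eq:tri} is
\[
\lesssim\sup_J\|v\|_{1/8}^2\,\sup_J\|v\|_{-5/4}\lesssim\ja\tau^{-3/8}\ja\tau^{-7/8}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Take $\varepsilon=\min(1,\delta_0/4)$ and $\ell>\dist(X,Y)$, so that $f(t,\cdot)\ge\delta-\varepsilon$ on $Y$. The second line of \eqref{eq:main} follows from the bound on $m_L$ in Proposition \ref{prop:flux}, with $L\asymp\ja\delta$.

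For the first line, consider the statement
\begin{itemize}
\item[$(H_\beta)$] $\|\vartheta u(\tau)\|_n\lesssim\ja\tau^{-\beta}$ for all exterior cutoffs $\vartheta$ and all $n$.
\end{itemize}
Proposition \ref{prop:ext} is $(H_0)$. Let $\vartheta_1\prec\vartheta_2$ be exterior cutoffs. On $\supp\vartheta_2$, the function $V$ and all its derivatives are $O(\ja\tau^{-1/4})$. Indeed, near a point $y$ of this set and for $M$ small, the contribution of $|\phi_y|^2$ is bounded, for $n$ large, by $\|\phi_y\|_n^2\le\|\phi_y\|\|\phi_y\|_{2n}\lesssim\ja\tau^{-1/4}$. The rest is bounded by \eqref{eq:far}.

Now write
\begin{equation}\label{eq:duhamel}
\vartheta_1u(\tau)=\vartheta_1\cS(\tau,\tfrac\tau2)u(\tfrac\tau2)-i\int_{\tau/2}^\tau\vartheta_1\cS(\tau,\tau')\big((1-\vartheta_2)Vu+\vartheta_2Vu\big)(\tau')\dd\tau',
\end{equation}
and estimate each term in $H^n$, using Lemma \ref{lem:free} with $k=2$.
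\begin{itemize}
\item The first term is $O(\ja\tau^{-2})$. Apply \eqref{eq:free2} to $(1-\vartheta_2)u$, and \eqref{eq:free1} and $(H_0)$ to $\vartheta_2u$.
\item The contribution of $(1-\vartheta_2)Vu$ is $O(\ja\tau^{-5/4})$, by \eqref{eq:free2} and Lemma \ref{lem:source}.
\item If $(H_\beta)$ holds, the contribution of $\vartheta_2Vu$ is $O(\ja\tau^{-\beta-1/4})$, by \eqref{eq:free1}.
\end{itemize}
So $(H_\beta)$ implies $(H_{\beta+1/4})$ for $\beta\le1$, and after five steps we reach $(H_{5/4})$.

Choose $\vartheta=1$ on $[2\varepsilon,\infty)$ and $\tau=t$. If $\delta\ge\delta_0$, then $\|\one_Y\psi_t\|\le e^{\varepsilon-\delta}\|\vartheta u(t)\|$, which proves \eqref{eq:main}. The bound \eqref{eq:pointwise} follows from the Sobolev embedding, taking $\ell>\dist(x,X)$.
\end{proof}

\section{Optimality}\label{sec:opt}

In this section $w$ is given by \eqref{eq:yukawa}. We compare $\psi$ with a free solution $\psi^0$. Since $V$ is real,
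\begin{equation}\label{eq:compare}
\|\psi_\tau-\psi^0_\tau\|\le\|\psi_0-\psi^0_0\|+\int_0^\tau\|V\psi^0\|,\qquad\|V\psi^0\|\lesssim\|\psi_0\|^2\sup_y\big\||x-y|^{-1}\psi^0\big\|.
\end{equation}
In both constructions $\|\psi_0\|_{1/2}\lesssim\eta$, where $\eta$ is a small fixed amplitude. By the conservation laws, $\psi$ is then global and satisfies \eqref{eq:class}. We write $x=(x_1,x')$.

\subsection{Outside the cone}

\begin{proof}[Proof of Theorem \ref{th:opt}(1)]
Let $N=\sqrt t$. Let $\hat\Phi_0\ge0$ be smooth, compactly supported in $\{\xi_1>\frac12\}$, and positive at $e_1$ and $2e_1$. Define
\[
\psi^0_{t-s}=e^{is\Lambda}\psi^0_t,\qquad\psi^0_t(x)=\eta N^{1/2}\Phi_0(Nx_1,\sqrt N\,x').
\]
Then $\|\psi^0\|_\sigma\asymp\eta N^{\sigma-1/2}$ for all $\sigma$. Put
\[
y_*=(\delta+6)e_1,\qquad Y=\overline{B(y_*,1)},\qquad X=\{|x-y_*|\ge t+\delta+1\}.
\]

\emph{Step 1: the initial state.} In polar coordinates $\xi=\varrho\omega$, the phase in the Fourier integral for $\psi^0_0(x)$ is $\varrho\,x\cdot\omega+t\ja\varrho$. If $|x-y_*|\le t+\delta+2$ and $N$ is large, its $\varrho$-derivative is at least
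\[
(\delta+6)\omega_1-\delta-2-t/(2\varrho^2)\ge1 .
\]
Its $\varrho$-derivatives of order $j\ge2$ are $O(N^{1-j})$, and the amplitude varies on the scale $N$ in $\varrho$. So $\psi^0_0$ and its derivatives are $O(N^{-\infty})$ on this ball. Cutting off, we obtain $\psi_0=\one_X\psi_0$ with $\|\psi_0-\psi^0_0\|_1=O(N^{-\infty})$.

\emph{Step 2: $\psi$ is close to $\psi^0$.} For $\xi_1\asymp N$ and bounded $\zeta\in\R^2$, the phase $(1+\xi_1^2+N|\zeta|^2)^{1/2}$ is uniformly convex in $\zeta$, with bounded derivatives. Stationary phase in $\xi'=\sqrt N\zeta$ and Plancherel's theorem in $x_1$ give
\[
\sup_{x'}\|\psi^0_{t-s}(\cdot,x')\|_{L^2(\R)}\lesssim\ja s^{-1}.
\]
We use this bound where $N^{-5}\le|x'-y'|\le N^2$. For smaller $|x'-y'|$ we use $\|\psi^0\|_{L^\infty}\lesssim N^{1/2}$, and for larger $|x'-y'|$ we use the $L^2$ norm. This gives $\||x-y|^{-1}\psi^0_{t-s}\|\lesssim\ja s^{-1}\log N$ for $0\le s\le t$. By \eqref{eq:compare},
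\begin{equation}\label{eq:close}
\sup_{[0,t]}\big(\|\psi-\psi^0\|+\|V\psi^0\|\big)\lesssim N^{-1}\log^2N=o(N^{-1/2}).
\end{equation}

\emph{Step 3: reduction to the free wave.} Fix $0\le g\in C_c^\infty(Y)$, $g\ne0$, and set $g_s=e^{is\Lambda}g$. We use \eqref{eq:duhamel} at $\tau=t$, with $\delta_0=\delta$, $\ell=t+\delta+1$ and $\vartheta_1=1$ on $[2\varepsilon,\infty)$. By $(H_{5/4})$ and Lemmas \ref{lem:free} and \ref{lem:source}, for each fixed $\Sigma\ge1$,
\begin{equation}\label{eq:extract}
\ja{g,\psi_t}=-i\int_0^\Sigma\ja{G_s,(V_1\psi)_{t-s}}\dd s+O(\Sigma^{-1}N^{-5/2})+o(N^{-5/2}),\qquad G_s=(1-\vartheta_2)g_s .
\end{equation}

On $[t-\Sigma,t]$ we have $f\le\delta+1+\Sigma$. Hence $v^0=e^{f/16}\psi^0$ satisfies $\|v^0\|_\sigma\lesssim N^{\sigma-1/2}$ there. By \eqref{eq:envelope}, $v_{16}-v^0$ and $Vv^0$ obey the same bound for $-\frac43\le\sigma\le\frac12$. Interpolating with \eqref{eq:close}, both are $o(N^{\sigma-1/2})$ in $H^\sigma$ for $\sigma=\frac18$ and $\sigma=-\frac54$. The difference $v_{16}-v^0$ solves the equation of $v_{16}$ with the extra source $Vv^0$. So its norms in \eqref{eq:tri} are $o(N^{-3/8})$ and $o(N^{-7/4})$ respectively. The proof of \eqref{eq:tri} is trilinear, so in \eqref{eq:extract} we may replace $V_1\psi$ by $(w_1*|\psi^0|^2)\psi^0$.

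\emph{Step 4: the limit.} Let $D=-i\nabla$. For $0\le s\le\Sigma$,
\[
\psi^0_{t-s}(x)=\eta N^{1/2}\Phi^N_s\big(N(x_1+s),\sqrt N\,x'\big),\qquad\Phi^N_s\to\Phi_s:=e^{is|D'|^2/2D_1}\Phi_0,
\]
with convergence in the Schwartz space. The wave concentrates at $-se_1$. Since $\dist(-se_1,X)\le t-s$, Lemma \ref{lem:f}(3) shows that $G_s(-se_1)=g_s(-se_1)$.

Convolution by $w_1$ has symbol $-4\pi\lambda|\xi|^{-2}(1+o(1))$ at infinity, and its commutator with $\bar G_s$ lies in $\Psi^{-3}$. Therefore
\[
N^{5/2}\int|\psi^0|^2\,w_1*(\bar G_s\psi^0)\longrightarrow-4\pi\lambda\eta^3\,\overline{g_s(-se_1)}\,H(s),\qquad H(s):=\int|\Phi_s|^2D_1^{-2}\Phi_s .
\]
For $|x|>s$ the kernel of $e^{-is\Lambda}$ is
\[
\frac{is}{2\pi^2}\,\frac{K_2(\sqrt{|x|^2-s^2})}{|x|^2-s^2},
\]
by analytic continuation of the formula in \cite[Section 7.11]{LiebLoss}; here $K_2>0$ is the modified Bessel function. Hence $\overline{g_s(-se_1)}=ik(s)$, where $k$ is positive and integrable on $(0,\infty)$. Letting $N\to\infty$ and then $\Sigma\to\infty$ in \eqref{eq:extract}, we find
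\[
\lim_{t\to\infty}t^{5/4}\ja{g,\psi_t}=-4\pi\lambda\eta^3\int_0^\infty k(s)H(s)\dd s .
\]

The function $H$ is bounded and continuous. Also $H(0)$ is a positive multiple of $\iint\hat\Phi_0(\xi)\hat\Phi_0(\tilde\xi)\hat\Phi_0(\xi+\tilde\xi)\xi_1^{-2}\dd\xi\dd\tilde\xi>0$. Replacing $\Phi_0(x)$ by $\Phi_0(x_1,\beta x')$ replaces $H(s)$ by $\beta^{-2}H(\beta^2s)$. For small $\beta$ the limit is therefore not zero. We fix such a $\beta$ and then choose $\eta$. Since $|\ja{g,\psi_t}|\le\|g\|\|\one_Y\psi_t\|$, the claim follows.
\end{proof}

\subsection{Inside the cone}

\begin{proof}[Proof of Theorem \ref{th:opt}(2)]
Let $X=\{x_1\le0\}$, $Y=\{x_1\ge t+\delta\}$ and $N=C_1(t/|\delta|)^{1/2}$, with $C_1$ large. Take $\phi_1\in C_c^\infty((-\frac14,0))$ and $\phi_2\in C_c^\infty(\R^2)$ of unit $L^2$ norm. For $\varrho\ge1$ set
\[
\psi_0=\psi^0_0=\eta N^{-1/2}e^{iNx_1}\phi_1(x_1)\,\varrho^{-1}\phi_2(x'/\varrho).
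\]
Since $1-\Theta_1(\xi)\lesssim N^{-2}\ja{\xi-Ne_1}^2$,
\[
\|(x_1-t)\psi^0_t\|\le\|x_1\psi_0\|+t\|(1-\Theta_1)\psi_0\|\le\big(\tfrac14+CtN^{-2}\big)\|\psi_0\|\le\tfrac12|\delta|\,\|\psi_0\| .
\]
Hence $\|\one_Y\psi^0_t\|\ge\frac12\|\psi_0\|=\frac12\eta N^{-1/2}$. As $\varrho\to\infty$ we have $\|\psi^0_\tau\|_{L^\infty}\lesssim\|\hat\psi_0\|_{L^1}\to0$, while $\|\psi^0_\tau\|$ stays fixed. So $\|\psi_t-\psi^0_t\|\to0$ by \eqref{eq:compare}. For $\varrho$ large, $\|\one_Y\psi_t\|\ge\frac14\eta N^{-1/2}=c(|\delta|/t)^{1/4}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFPS} J. Arbunich, J. Faupin, F. Pusateri and I. M. Sigal, \emph{Maximal speed of quantum propagation for the Hartree equation}, Comm. Partial Differential Equations 48 (2023), 542--575.

\bibitem{Ber} P. Bernard, \emph{Lasry--Lions regularization and a lemma of Ilmanen}, Rend. Sem. Mat. Univ. Padova 124 (2010), 221--229.

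\bibitem{BDFGL} S. Breteaux, C. Dietze, J. Faupin, V. Grasselli and J. Lee, \emph{Propagation estimates for the many-body boson star equation}, arXiv:2610.36388.

\bibitem{BFGlin} S. Breteaux, J. Faupin and V. Grasselli, \emph{Exponential decay outside of the light cone for the pseudo-relativistic non-autonomous Schr\"odinger equation}, arXiv:2512.20488.

\bibitem{BFG} S. Breteaux, J. Faupin and V. Grasselli, \emph{Propagation estimates for the boson star equation}, arXiv:2512.20718.

\bibitem{CM} R. Coifman and Y. Meyer, \emph{Commutateurs d'int\'egrales singuli\`eres et op\'erateurs multilin\'eaires}, Ann. Inst. Fourier 28 (1978), 177--202.

\bibitem{Dav} E. B. Davies, \emph{Heat Kernels and Spectral Theory}, Cambridge University Press, 1989.

\bibitem{ES} A. Elgart and B. Schlein, \emph{Mean field dynamics of boson stars}, Comm. Pure Appl. Math. 60 (2007), 500--545.

\bibitem{FJL} J. Fr\"ohlich, B. L. G. Jonsson and E. Lenzmann, \emph{Boson stars as solitary waves}, Comm. Math. Phys. 274 (2007), 1--30.

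\bibitem{FL} J. Fr\"ohlich and E. Lenzmann, \emph{Blowup for nonlinear wave equations describing boson stars}, Comm. Pure Appl. Math. 60 (2007), 1691--1705.

\bibitem{Hor} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, 1985.

\bibitem{ILP} P. Isaza, F. Linares and G. Ponce, \emph{On the propagation of regularity and decay of solutions to the $k$-generalized Korteweg--de Vries equation}, Comm. Partial Differential Equations 40 (2015), 1336--1364.

\bibitem{Kato} T. Kato, \emph{Positive commutators $i[f(P),g(Q)]$}, J. Funct. Anal. 96 (1991), 117--129.

\bibitem{LL} J.-M. Lasry and P.-L. Lions, \emph{A remark on regularization in Hilbert spaces}, Israel J. Math. 55 (1986), 257--266.

\bibitem{Len} E. Lenzmann, \emph{Well-posedness for semi-relativistic Hartree equations of critical type}, Math. Phys. Anal. Geom. 10 (2007), 43--64.

\bibitem{LiebLoss} E. H. Lieb and M. Loss, \emph{Analysis}, 2nd ed., American Mathematical Society, 2001.

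\bibitem{LY} E. H. Lieb and H.-T. Yau, \emph{The Chandrasekhar theory of stellar collapse as the limit of quantum mechanics}, Comm. Math. Phys. 112 (1987), 147--174.

\bibitem{Pus} F. Pusateri, \emph{Modified scattering for the boson star equation}, Comm. Math. Phys. 332 (2014), 1203--1234.

\bibitem{SW} I. M. Sigal and X. Wu, \emph{On propagation of information in quantum mechanics and maximal velocity bounds}, Lett. Math. Phys. 115 (2025), Paper No. 17.

\end{thebibliography}

\end{document}
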